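\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Grid}{Grid}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Black-Box Secret Sharing with Coefficients in $\{-1,0,1\}$\\ and Few Shares per Party}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linear secret sharing schemes over the integers are constructed in which the sharing matrix, the reconstruction vectors and the vectors certifying privacy have all of their entries in $\{-1,0,1\}$. For $n$ parties, privacy threshold $t$, reconstruction threshold $r$ and any fixed $\zeta>0$, each party receives $O\big((r/(r-t))^{8/3+\zeta}\ln(en/r)\big)$ shares. In particular, a bounded number of shares suffices when the gap $r-t$ is any constant fraction of $n$, and in that case the construction is deterministic. Together with a known lower bound, this settles a problem posed by Arzaki, Esgin, Sakzad and Steinfeld: for $1\le t<r<n$, everywhere-short schemes with boundedly many shares per party exist if and only if $r-t=\Omega(n)$. Earlier schemes with such coefficients come from monotone formulas and contact networks, which need $\Omega(n)$ shares per party already for $t=n/3$ and $r=2n/3$. For exact majority, a total of $O(n^{11/3+\zeta})$ shares is obtained, compared with $O(n^{5.3})$ from Valiant's formula and $O(n^{4.99})$ from the networks of Dubiner and Zwick. The main ingredient is an explicit outer scheme with coefficients in $\{-1,0,1\}$ that tolerates both the loss and the exposure of a constant fraction of its shares.
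\end{abstract}

\section{Introduction} \label{sec intro}

Secret sharing schemes \cite{shamir} distribute a secret among $n$ parties so that any $r$ of them can recover it, while any $t$ of them learn nothing about it. The difference $r-t$ is the \textit{gap}, and the scheme is an \textit{exact threshold} scheme if the gap is $1$. When sharing and reconstruction use only integer linear combinations, the same scheme works over every finite abelian group and is called \textit{black-box} \cite{cramer-fehr}. Throughout this work, a \textit{share} is one group element, and a party may hold several shares.

Lattice-based threshold cryptography needs these integers to be small, since they multiply noise terms and short keys. For this reason, threshold fully homomorphic encryption was built in \cite{boneh} on schemes with reconstruction coefficients in $\{0,1\}$, a notion studied further in \cite{ball}. Such schemes are obtained from monotone formulas \cite{benaloh} or, allowing signs, from undirected contact networks \cite{karchmer}. For exact majority, the total number of shares is $O(n^{5.3})$ with Valiant's formula \cite{valiant} and $O(n^{4.99})$ with the networks in \cite{dubiner}. For a general exact threshold, the formulas in \cite{boppana} give $O(r^{4.3}\log n)$ shares per party on average.

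Threshold signatures need, in addition, that short secrets and short randomness produce short shares. Schemes with both properties are called \textit{everywhere-short}. An everywhere-short scheme with one share per party was recently given in \cite{sec}. Its gap is wide: for $n=60$, it has $t=6$ and an empirical reconstruction threshold of $46$. The main open problem of that work \cite[Sec. 7.2]{sec} asks for an everywhere-short scheme over $\Z$-modules, with $O(1)$ shares per party, that has an exact threshold or at least a much narrower gap.

In this work, we answer that question using \textit{ternary schemes}, which satisfy a very strong form of shortness: the sharing matrix, the reconstruction vectors and the sharings that certify privacy only have entries $-1$, $0$ and $1$. The next example shows why formulas and networks cannot give the answer.

\begin{example} \label{example intro}
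Let $t=0.49n$ and $r=0.51n$. In a contact network, every share is an edge of a graph, and a set of parties recovers the secret when its edges connect two terminals (Subsection \ref{subsec graphs}). Monotone formulas are the series-parallel case. Every path between the terminals must have more than $t$ edges. Thus breadth-first search produces more than $t$ disjoint cuts, and each of them must have more than $n-r$ edges. This argument of Moore and Shannon \cite{moore} shows that the network has more than $t(n-r)>0.24n^2$ edges. For the same thresholds and the same set of coefficients, Theorem \ref{th deterministic} below gives each party $O(1)$ shares.
\end{example}

We obtain the following results. We construct an explicit ternary scheme of length $N$ in which any $\delta N$ shares may be lost and any $\delta N$ shares may be exposed, for an absolute constant $\delta>0$ (Theorem \ref{th outer}). Using it as an outer scheme, we obtain ternary schemes for all $t<r\le n$ with
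$$ O\left( \left(\frac{r}{r-t}\right)^{8/3+\zeta} \ln\frac{en}{r} \right) $$
shares per party, for any fixed $\zeta>0$ (Theorem \ref{th main}). Like Valiant's formula, these schemes are sampled at random. When $r-t=\Omega(n)$, we also give a deterministic construction with $O(1)$ shares per party (Theorem \ref{th deterministic}). A known bound (Proposition \ref{prop lower}) rules out $O(1)$ shares for all smaller gaps, exact thresholds included. This determines the gaps for which the problem in \cite{sec} has a solution (Corollary \ref{cor dichotomy}). The constants in our bounds are very large, so the results are asymptotic.

We end with the closest earlier work. Black-box schemes with $O(1)$ shares per party and any linear gap were given in \cite{cramer-xing, applebaum}, and those in \cite{applebaum} need only $O(n)$ additions. We know of no bound independent of $n$ on their coefficients. The exact threshold scheme in \cite{treesss} has $n^{2+o(1)}$ shares per party, fewer than ours, but it iterates Shamir's scheme, and its coefficients have denominators and grow with $n$. Several of our tools are also known. Sharing many secrets at once goes back to \cite{franklin}, and sharing among committees to \cite{bracha}. Connecting small codes by expanders, in one or many layers, is the method of \cite{ael, spielman}. Peeling over the integers is used in \cite{applebaum, sec}. Protecting masks and checks separately, so that they need not be orthogonal, has quantum analogues in \cite{brun, wills}. Finally, the use of planar percolation as an amplifier is due to Dubiner and Zwick \cite{dubiner}. With the exponent later proven in \cite{smirnov}, it gives networks for majority of size $n^{14/3+o(1)}$, and our outer scheme saves a further factor of $n$. What is new here is a component that keeps all coefficients ternary and whose rate does not depend on the number of failures that it tolerates (Theorem \ref{th gadget}), so that it can be iterated with no growth in the coefficients.

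Section \ref{sec prelim} contains the definitions and the lower bound. The component just mentioned is built in Section \ref{sec gadget}, and the outer scheme in Section \ref{sec outer}. Section \ref{sec threshold} combines the outer scheme with local graph schemes to prove the main results. Section \ref{sec further} treats short randomness and binary coefficients. The appendices contain a lemma on random graphs and the known results that we quote.

\section{Preliminaries on Integer Secret Sharing} \label{sec prelim}

This section fixes the terminology and gives the basic operations on schemes. We write $[N]=\{1,2,\ldots,N\}$ and $\T=\{-1,0,1\}$, and we call a vector \textit{ternary} if its entries lie in $\T$.

\subsection{Ternary Schemes} \label{subsec ternary}

\begin{definition} \label{def scheme}
A \textit{$(k,N)$ scheme} is a subgroup $\C\subseteq\Z^k\times\Z^N$. If $(v,y)\in\C$, we say that $y$ is a \textit{sharing} of $v$. The \textit{kernel} $\C_0$ is the group of sharings of $0$. A set $E\subseteq[N]$ is called
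\begin{enumerate}
\item
\textit{erasable} if, for every $a\in\T^k$, there exists $\lambda\in\T^N$ vanishing on $E$ such that $\lambda\cdot y=a\cdot v$, for all $(v,y)\in\C$;
\item
\textit{hidden} if every $v\in\T^k$ has a ternary sharing vanishing on $E$.
\end{enumerate}
The scheme is \textit{ternary} if the empty set is hidden and $\C_0$ is generated by ternary vectors. It is \textit{$\tau$-robust} if every set of size at most $\tau$ is both erasable and hidden.
\end{definition}

Note that subsets of erasable sets are erasable, and similarly for hidden sets.

\begin{definition} \label{def thresholds}
A \textit{ternary scheme with thresholds $(t,r)$ for $n$ parties} is a ternary $(1,N)$ scheme, with each coordinate assigned to one party, such that the coordinates held by any $t$ parties form a hidden set, and the coordinates held outside any set of $r$ parties form an erasable set.
\end{definition}

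Such a scheme is used as follows. Let $y^{(0)}$ be a ternary sharing of $1$, and let $y^{(1)},\ldots,y^{(d)}$ be ternary generators of $\C_0$. These vectors form the \textit{sharing matrix}. To share an element $s$ of an abelian group $G$, the dealer chooses masks $\rho_1,\ldots,\rho_d\in G$ and distributes
$$ y = s\,y^{(0)}+\sum_{j=1}^d \rho_j\,y^{(j)} \in G^N. $$
Each share is a signed sum of some of the elements $s,\rho_1,\ldots,\rho_d$, and any $r$ parties recover $s=\lambda\cdot y$ as a signed sum of some of their shares. Hence the scheme is everywhere-short.

If $E$ is hidden, there is a sharing $\kappa=y^{(0)}+\sum_j k_jy^{(j)}$ of $1$ vanishing on $E$, with $k_j\in\Z$. Then $y=s\kappa+\sum_j(\rho_j-k_js)y^{(j)}$. Therefore, if $G$ is finite and the masks are uniform, the shares in $E$ are independent of $s$. Privacy with short shares is treated in Subsection \ref{subsec short}.

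\subsection{Composition} \label{subsec composition}

Let $\C$ be a $(k,N)$ scheme, let $I_1,\ldots,I_M$ be a partition of $[N]$, and let $\mathcal{D}_i$ be a $(|I_i|,N_i)$ scheme, for $i\in[M]$. The \textit{composition} of the outer scheme $\C$ with the local schemes $\mathcal{D}_i$ consists of the pairs $(v,(z_1,\ldots,z_M))$ for which there exists $y$ with $(v,y)\in\C$ and $(y_{I_i},z_i)\in\mathcal{D}_i$, for all $i$.

\begin{lemma} \label{lemma composition}
A composition of ternary schemes is ternary. Furthermore, let $E$ be a set of its coordinates and let $F\subseteq[M]$. Assume that the part of $E$ in $\mathcal{D}_i$ is erasable for all $i\notin F$, and that $\bigcup_{i\in F}I_i$ is erasable in $\C$. Then $E$ is erasable. The same holds with ``hidden'' in place of ``erasable''.
\end{lemma}
\begin{proof}
Given $a\in\T^k$, choose $\lambda\in\T^N$ for $\C$ that vanishes on $\bigcup_{i\in F}I_i$. For $i\notin F$, express $\lambda_{I_i}\cdot y_{I_i}$ as a ternary combination of the entries of $z_i$ outside $E$. The sum of these combinations is $a\cdot v$.

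In the hidden case, given $v\in\T^k$, choose a ternary sharing $y$ vanishing on $\bigcup_{i\in F}I_i$. Take $z_i=0$ for $i\in F$. For $i\notin F$, take a ternary sharing $z_i$ of $y_{I_i}$ that vanishes on $E$. In particular, the empty set is hidden.

Finally, lift each ternary generator of $\C_0$ to a ternary vector by sharing its blocks. Any element of the kernel of the composition differs from an integer combination of these lifts by an element of the direct sum of the kernels of the $\mathcal{D}_i$. The latter have ternary generators.
\end{proof}

This proof computes the vectors $\lambda$, the sharings and the generators of the composition from those of its parts. All of our claims on running times follow from this observation.

\subsection{Graph Schemes} \label{subsec graphs}

We now recall the scheme given by a contact network (see \cite{karchmer}). Consider a multigraph with two distinct terminals $\alpha$ and $\beta$, and orient its edges arbitrarily. Each integer function $\varphi$ on the vertices gives the secret $\varphi(\beta)-\varphi(\alpha)$ and, for each edge from $x$ to $x'$, the share $\varphi(x')-\varphi(x)$. We call the resulting group a \textit{graph scheme}.

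\begin{lemma} \label{lemma graph}
A graph scheme is ternary. If a set of edges connects the terminals, then its complement is erasable. Otherwise, the set itself is hidden.
\end{lemma}
\begin{proof}
In the first case, add the shares along a simple path, with signs. In the second case, given $v\in\T$, let $\varphi$ be $0$ on the vertices that can be reached from $\alpha$ using the given edges, and $v$ elsewhere. The kernel is generated by the sharings given by the indicator functions of the non-terminal vertices.
\end{proof}

\subsection{A Lower Bound} \label{subsec lower}

The following bound is known \cite{cascudo, bogdanov} (see also \cite{cramer-fehr}), and it does not depend on the size of the coefficients. Its privacy assumption is the integral condition that is also required in \cite{sec}. We include the short proof for the linear case.

\begin{proposition}[\textbf{\cite{cascudo, bogdanov}}] \label{prop lower}
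Let $1\le t<r\le n-1$, and consider a $(1,N)$ scheme in which each of $n$ parties holds at most $S$ coordinates. Assume that any $r$ parties recover the secret by an integer linear combination, and that for any $t$ parties some sharing of $1$ vanishes on their coordinates. Then
$$ S\ge \log_2\frac{n}{r-t}-1. $$
\end{proposition}
\begin{proof}
Reduce modulo $2$ the sharings of $1$ and the reconstruction vectors. This gives affine spaces $X$ and $Y$ over $\mathbb{F}_2$, with $x\cdot\lambda=1$ for all $x\in X$ and $\lambda\in Y$. Thus no $x\in X$ vanishes on $r$ parties, and no $\lambda\in Y$ vanishes on $n-t$ parties.

Choose $x\in X$ uniformly among the vectors that vanish on $t-1$ fixed parties. For each other party, vanishing on its coordinates is a consistent system of at most $S$ equations, which holds with probability at least $2^{-S}$. Hence $t-1+2^{-S}(n-t+1)\le r-1$. The same argument in $Y$, with $n-r-1$ fixed parties, gives $n-r-1+2^{-S}(r+1)\le n-t-1$. Adding both inequalities yields $2^{-S}n\le 2(r-t)$.
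\end{proof}

\section{Robust Ternary Schemes of Constant Rate} \label{sec gadget}

By the argument in Example \ref{example intro}, a $\tau$-robust graph scheme has more than $\tau^2$ shares. The goal of this section is to show that, when many secrets are shared together, the number of shares per secret can be made independent of $\tau$.

We first need a scheme that handles larger integers. For a positive integer $P$, let $\Grid(P)$ be the $(1,P^2)$ scheme that writes the secret as $x=x_1+\cdots+x_P$ and outputs the $P\times P$ array whose $i$th row consists of $P$ copies of $x_i$. Its kernel is generated by the ternary arrays with one row of $1$'s, one row of $-1$'s and zeros elsewhere.

\begin{lemma} \label{lemma grid}
Let $E$ be a set of coordinates of $\Grid(P)$, and let $b$ be an integer with $|b|\le P-|E|$. Then $b$ has a ternary sharing vanishing on $E$. Moreover, $b$ times the secret is a ternary combination of the shares outside $E$.
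\end{lemma}
\begin{proof}
For the first claim, fill $|b|$ rows that do not meet $E$ with the sign of $b$. For the second, give that sign to $|b|$ entries outside $E$ in every row.
\end{proof}

The second ingredient is a sparse matrix for which small systems of equations have ternary solutions.

\begin{lemma} \label{lemma peeling}
Let $\tau$ be a power of $2$. There exist a power of $2$, $k\ge 2$, and an $m\times k$ matrix $H$ of non-negative integers, with $m=5k/\tau^2$, column sums $5$ and row sums $\tau^2$, satisfying the following. For all $a\in\T^k$ and all $J\subseteq[k]$ with $|J|\le\tau$, there exists $z\in\T^m$ such that $H^Tz$ coincides with $a$ on $J$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma sparse} in Appendix \ref{app sparse}, for $k$ large enough there is a bipartite multigraph with $k$ vertices of degree $5$ (columns) and $m$ vertices of degree $\tau^2$ (rows), in which any $s$ vertices, $1\le s\le 4\tau$, span fewer than $6s/5$ edges. Let $H$ be its matrix of edge multiplicities.

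We use induction on $|J|$, the empty case being trivial. Call a row \textit{private} if exactly one edge joins it to $J$. We claim that some $i\in J$ is adjacent to three private rows. Otherwise, let $R$ be the set of rows joined to $J$ by two or more edges, and let $X$ be the number of edges between $J$ and $R$. Then $X\ge 3|J|$ and $X\ge 2|R|$, so $|J|+|R|\le 5X/6$. Since $|J|+|R|\le\tau+5\tau/2$, this is a contradiction.

Take a solution $z$ for $J\setminus\{i\}$. Its entries on three private rows of $i$ may be changed without affecting the equations for $J\setminus\{i\}$. The two other edges of $i$ contribute at most $2$ in absolute value to $(H^Tz)_i$. Every integer in $[-3,3]$ is a sum of three elements of $\T$, so we may also satisfy $(H^Tz)_i=a_i$.
\end{proof}

We will mask the secrets with $H^T$ and compute checks with $H$. The checks may be of order $\tau^2$, and so may the coefficients needed to remove the masks. Writing both in base $\tau$ allows grids of side $O(\tau)$ to carry them.

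\begin{construction} \label{const gadget}
Let $\tau$, $k$, $m$ and $H$ be as in Lemma \ref{lemma peeling}. The sharings of $v\in\Z^k$ are all the vectors obtained as follows.
\begin{enumerate}
\item
\textit{Masks and checks}: Choose $w,q\in\Z^m$, and set
$$ u=v-H^Tw\in\Z^k \quad \textrm{and} \quad f=Hu-\tau q\in\Z^m. $$
\item
\textit{Small grids}: Share each $u_i$ with its own copy of $\Grid(6)$, for $i\in[k]$.
\item
\textit{Large grids}: Share each of $w_j$, $\tau w_j$, $q_j$ and $f_j$ with its own copy of $\Grid(7\tau)$, for $j\in[m]$.
\end{enumerate}
This gives $36k+4\cdot 49\tau^2m=1016k$ coordinates. We append $8k$ coordinates equal to zero.
\end{construction}

\begin{theorem} \label{th gadget}
For every power of two $\tau$, Construction \ref{const gadget} gives a $\tau$-robust ternary $(k,1024k)$ scheme, where $k\ge 2$ is a power of $2$.
\end{theorem}
\begin{proof}
All steps are linear, so we obtain a subgroup. Let $E$ be a set of at most $\tau$ coordinates, and let $J\subseteq[k]$ index the small grids that meet $E$. By Lemma \ref{lemma grid}, each large grid can carry any value, and any coefficient, of absolute value at most $6\tau$ while avoiding $E$. The small grids outside $J$ can do the same up to absolute value $6$, and those in $J$ can carry $0$.

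We first show that $E$ is hidden. Given $v\in\T^k$, Lemma \ref{lemma peeling} provides $w\in\T^m$ such that $u=v-H^Tw$ vanishes on $J$. We have $\|u\|_\infty\le 6$ and $\|Hu\|_\infty\le 6\tau^2$. Let $q$ be $Hu/\tau$ with its entries rounded towards zero. Then $\|q\|_\infty\le 6\tau$ and $\|f\|_\infty<\tau$. Thus every grid receives a value that it can carry.

Next we show that $E$ is erasable. Given $a\in\T^k$, Lemma \ref{lemma peeling} provides $z\in\T^m$ such that $a-H^Tz$ vanishes on $J$. Since $\|Ha\|_\infty\le\tau^2$, we may write $Ha=\tau b+b'$, for integer vectors with $\|b\|_\infty,\|b'\|_\infty\le\tau$. For all $v$, $w$ and $q$, it holds that
\begin{equation*}
\begin{split}
a\cdot v & = a\cdot u+(Ha)\cdot w \\
& = (a-H^Tz)\cdot u+z\cdot f+(\tau z)\cdot q+b\cdot(\tau w)+b'\cdot w.
\end{split}
\end{equation*}
The coefficients of $u$ vanish on $J$ and have absolute value at most $6$. All other coefficients have absolute value at most $\tau$. Hence $a\cdot v$ is a ternary combination of the shares outside $E$.

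It remains to find ternary generators of the kernel. For $v=0$, the values placed in the grids are linear functions of $(w,q)$. Let $e_j$ be the $j$th unit vector, and let $q^{(j)}$ be $-HH^Te_j/\tau$ rounded towards zero. The pairs $(e_j,q^{(j)})$ and $(0,e_j)$, for $j\in[m]$, generate $\Z^{2m}$. For each of them, the values are at most $6$ in absolute value in the small grids and at most $6\tau$ in the large ones, so they have ternary sharings. These sharings and the ternary generators of the kernels of the grids generate the kernel.
\end{proof}

\section{Outer Schemes with Linear Robustness} \label{sec outer}

In Theorem \ref{th gadget}, $\tau$ is a very small fraction of the length. We now obtain robustness proportional to the length by arranging copies of one scheme in layers. We will do so twice: first with random graphs, to prove that a suitable scheme of constant size exists, and then with explicit expanders.

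\begin{construction} \label{const layers}
Fix integers $h\ge 0$ and $M_0\ge 1$, and choose:
\begin{enumerate}
\item
\textit{Component}: A $\tau$-robust ternary $(k,ck)$ scheme. Layer $i$ consists of $M_i=c^iM_0$ copies of it, for $i=0,1,\ldots,h$.
\item
\textit{Connections}: For $0\le i<h$, a bipartite multigraph between layers $i$ and $i+1$, of degree $ck$ on layer $i$ and degree $k$ on layer $i+1$. Each edge identifies one share of a copy in layer $i$ with one secret of a copy in layer $i+1$.
\end{enumerate}
The \textit{layered scheme} is the resulting iterated composition. Its $kM_0$ secrets are those of layer $0$, and its $ckM_h$ shares are those of layer $h$.
\end{construction}

Let $E$ be a set of shares of the layered scheme. We call a copy in layer $h$ \textit{bad} if more than $\tau$ of its shares lie in $E$. For $i<h$, a copy in layer $i$ is \textit{bad} if more than $\tau$ of its edges lead to bad copies in layer $i+1$.

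\begin{lemma} \label{lemma layers}
The layered scheme is ternary. If no copy in layer $0$ is bad, then $E$ is erasable and hidden.
\end{lemma}
\begin{proof}
Let $E_h=E$ and, for $i<h$, let $E_i$ be the set of shares of layer $i$ that are secrets of bad copies. The set $E_0$ meets each copy in at most $\tau$ coordinates, so it is erasable and hidden in their direct sum, which is ternary. Apply Lemma \ref{lemma composition} repeatedly, with $F$ the set of bad copies in the next layer. It follows that layers $0,1,\ldots,i$ form a ternary scheme in which $E_i$ is erasable and hidden, for every $i$.
\end{proof}

The next result uses the fact that, in Theorem \ref{th gadget}, $\tau$ may exceed the number of shares per secret.

\begin{proposition} \label{prop bootstrap}
There exist a constant $\delta_1\in(0,1)$ and a power of two $k$ such that, for every $h\ge 0$, there is a $\delta_1N$-robust ternary $(2^hk,N)$ scheme with $N=1024^{h+1}\cdot 2^hk$.
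\end{proposition}
\begin{proof}
Let $c=1024$, and take the component from Theorem \ref{th gadget} with $\tau=4c$. In Construction \ref{const layers}, set $M_0=2^h$ and use the graphs from Lemma \ref{lemma sparse}, with $\eta=\eta(ck)<1$. Define $\delta_1=\eta/(ck)$, which does not depend on $h$.

Let $|E|\le\delta_1N$, and let $b_i$ be the number of bad copies in layer $i$. Then $b_h\le|E|\le\eta M_h$. We claim that
\begin{equation} \label{eq contraction}
b_{i+1}\le\eta M_{i+1} \quad \textrm{implies} \quad b_i\le\frac{b_{i+1}}{2c}.
\end{equation}
This is clear if $b_{i+1}=0$. Otherwise, if it fails, take $j=\lfloor b_{i+1}/(2c)\rfloor+1$ bad copies in layer $i$ together with all bad copies in layer $i+1$. This set has $s=j+b_{i+1}$ vertices, where $s\le 2b_{i+1}\le\eta kM_{i+1}$ and $s\le(2c+1)j$. It spans more than $4cj\ge 6s/5$ edges. The graph has $kM_{i+1}$ edges, so this contradicts Lemma \ref{lemma sparse}.

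By (\ref{eq contraction}), the fraction of bad copies is at least halved from layer $i+1$ to layer $i$. Hence $b_0\le 2^{-h}\eta M_0<1$, and Lemma \ref{lemma layers} applies.
\end{proof}

Since $\delta_1$ is fixed while the number of secrets is unbounded, spectral expanders now suffice as connections.

\begin{theorem} \label{th outer}
There exist constants $\delta\in(0,1)$ and $c_0$ with the following property. For every positive integer $N_0$, there is a $\delta N$-robust ternary $(1,N)$ scheme with $N_0\le N\le c_0N_0$. Its sharing matrix, and the vectors in Definition \ref{def scheme} for any set of size at most $\delta N$, can be computed deterministically in time polynomial in $N$.
\end{theorem}
\begin{proof}
Let $\delta_1$ and $k$ be as in Proposition \ref{prop bootstrap}. Fix $j$ such that $D=8^j\ge k$ and $\theta=(5\sqrt2/8)^j\le\delta_1/2$. That proposition gives a $\delta_1cD$-robust ternary $(D,cD)$ scheme, where now $c$ is a power of $1024$, hence a square. This is a fixed object, and all the vectors needed from it can be stored in a finite table. We use it as the component in Construction \ref{const layers}, with $M_0=1$ and with the least $h\ge 0$ such that $N=c^{h+1}D\ge N_0$. Thus we may take $c_0=cD$.

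Since $M_i=c^i$ is a square, we may identify layer $i$ with the vertex set $V$ of the $D$-regular expander in Lemma \ref{lemma expander} (Appendix \ref{app known}). Let $A$ be its normalized adjacency matrix. Identify layer $i+1$ with $[c]\times V$, and join $x\in V$ to $(a,x')$ by $DA_{x,x'}$ edges. The degrees are $cD$ and $D$, as required.

Set $\delta=\delta_1^2/2$ and let $|E|\le\delta N$. At most a fraction $\delta/\delta_1=\delta_1/2$ of layer $h$ is bad. Assume that a fraction $p\le\delta_1/2$ of layer $i+1$ is bad, and let $\phi(x')$ be the fraction of indices $a\in[c]$ such that $(a,x')$ is bad. The function $\phi$ has mean $p$, and a copy $x$ in layer $i$ is bad exactly when $(A\phi)(x)>\delta_1$. By Lemma \ref{lemma expander}, the fraction of such copies is at most
$$ \frac{\theta^2p}{(\delta_1/2)^2}\le p. $$
By induction, at most a fraction $\delta_1/2<1$ of layer $0$ is bad, so its only copy is not bad. Hence $E$ is erasable and hidden, by Lemma \ref{lemma layers}. Finally, set all secrets but the first equal to zero. This leaves the kernel unchanged, and $E$ remains erasable and hidden.
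\end{proof}

\section{Threshold and Near-Threshold Ternary Schemes} \label{sec threshold}

We now pass to arbitrary thresholds by sharing each outer coordinate among the parties with a local graph scheme. The outer scheme absorbs a constant fraction of local errors, so each local graph only needs constant accuracy.

\begin{construction} \label{const global}
Given $0\le t<r\le n$, choose:
\begin{enumerate}
\item
\textit{Outer scheme}: A $\delta N$-robust ternary $(1,N)$ scheme from Theorem \ref{th outer}.
\item
\textit{Local schemes}: Graph schemes $G_1,\ldots,G_N$, with each edge assigned to one of the $n$ parties.
\item
\textit{Global scheme}: The composition in which the $i$th outer share is the secret of $G_i$.
\end{enumerate}
\end{construction}

We say that $G_i$ \textit{errs} on a set of $r$ parties if their edges do not connect its terminals. It \textit{errs} on a set of $t$ parties if their edges do connect them. Lemmas \ref{lemma composition} and \ref{lemma graph}, with $F$ the set of graphs that err, give the following criterion.

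\begin{lemma} \label{lemma criterion}
If at most $\delta N$ local graphs err on each set of $t$ or $r$ parties, then the global scheme in Construction \ref{const global} is a ternary scheme with thresholds $(t,r)$.
\end{lemma}

We start with linear gaps, for which local graphs of constant size are enough.

\begin{theorem} \label{th deterministic}
For every $\gamma>0$, there is a constant $S$ such that, for all $0\le t<r\le n$ with $r-t\ge\gamma n$, there is a ternary scheme with thresholds $(t,r)$ for $n$ parties and at most $S$ shares per party. Its sharing matrix and reconstruction vectors can be computed deterministically in time polynomial in $n$.
\end{theorem}
\begin{proof}
Let $\omega=\lceil\sqrt n\rceil^2\le 4n$. Take the expander in Lemma \ref{lemma expander} on $\omega$ vertices, with a constant degree $D$ such that $(8\theta/\gamma)^2\le\delta/2$. Identify the parties with $n$ of its vertices.

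Each vertex $x$ has a list of $D$ neighbours, counted with multiplicity. We define a graph $G(x)$ formed by internally disjoint paths between two terminals. There is one path for each set $Q$ of more than $D(t+r)/(2\omega)$ positions in the list, all of them occupied by parties. This path has one edge for each position in $Q$, assigned to the party in that position. Thus a set of parties $B$ connects the terminals exactly when $(A\mathbf{1}_B)(x)>(t+r)/(2\omega)$.

If $|B|\in\{t,r\}$ and $G(x)$ errs on $B$, then $(A\mathbf{1}_B)(x)$ differs from $|B|/\omega$ by at least $(r-t)/(2\omega)\ge\gamma/8$. By Lemma \ref{lemma expander}, this happens for at most $\delta\omega/2$ vertices $x$.

Choose an outer length $N$ with $\omega\le N\le c_0\omega$, and use each $G(x)$ at most $\lceil N/\omega\rceil\le 2N/\omega$ times as a local graph. At most $\delta N$ local graphs err on $B$, so Lemma \ref{lemma criterion} applies. Each party occupies $D$ positions among all the lists, hence it holds at most $2c_0D2^D$ shares.
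\end{proof}

For smaller gaps, we need more economical local graphs. A \textit{board} is an $L\times L$ rhombus of sites in the triangular lattice, as in the game of Hex, with $L\ge 2$. A set of sites \textit{crosses} the board if it contains a path of adjacent sites from the left side to the right side.

Suppose that a set of parties is placed on each site. We associate a graph to the board as follows. Its vertices are the sites, one connector for each pair of adjacent sites, and the terminals $\alpha$ and $\beta$. Each party placed on a site receives its own edge from that site to each of the connectors of the site. It also receives an edge from the site to $\alpha$ (respectively, $\beta$) if the site lies on the left (respectively, right) side. This amounts to at most $6$ edges per party and site. Call a site \textit{open} for a set of parties $B$ if some member of $B$ is placed on it. The edges of $B$ connect the terminals if and only if the sites that are open for $B$ cross the board.

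\begin{theorem} \label{th main}
For every $\zeta>0$, there is a constant $C$ such that, for all $0\le t<r\le n$, there is a ternary scheme with thresholds $(t,r)$ for $n$ parties in which each party holds at most
$$ C\left(\frac{r}{r-t}\right)^{8/3+\zeta}\ln\frac{en}{r} $$
shares. A randomized algorithm running in expected polynomial time outputs such a scheme with probability at least $1-(r/(en))^r$. The reconstruction vectors can then be computed in polynomial time.
\end{theorem}
\begin{proof}
Define $\Lambda=\ln(en/r)\ge 1$, $\varepsilon=(r-t)/(10r)$ and $\varepsilon_0=2^{-6/\delta}$. Let $L=O(\varepsilon^{-4/3-\zeta/2})$, with $L\ge 2$, be a side length given by Corollary \ref{cor percolation} in Appendix \ref{app known} for $\varepsilon$ and $\varepsilon_0$. Choose an outer length $N=O(r\Lambda)$ with $N\ge 180r\Lambda/\delta$.

Take $N$ boards, and place each party on each site of each board, independently, with probability
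$$ \nu=1-2^{-2/(t+r)}, \quad \textrm{which satisfies} \quad \frac{1}{3r}\le\nu\le\frac2r. $$
The estimates on $\nu$ in this proof leave enough room to round it to $O(\log n)$ binary digits.

We first bound the number of errors. Put $g=(r-t)/(t+r)\in(0,1]$, so that $g/4>\varepsilon$. For a fixed set of parties, the sites are open independently. For sets of size $t$ and $r$, respectively, each site is open with probability
$$ 1-\frac{2^{g}}{2}\le\frac12-\frac g4 \qquad \textrm{and} \qquad 1-\frac{2^{-g}}{2}\ge\frac12+\frac g4. $$
By Corollary \ref{cor percolation}, the boards err on such a set independently, each with probability at most $\varepsilon_0$. Hence at least $\delta N/2$ of them err with probability at most $2^N\varepsilon_0^{\delta N/2}=2^{-2N}$. There are at most $\sum_{i\le r}\binom ni\le e^{r\Lambda}$ sets of size $t$ or $r$. Therefore, except with probability
\begin{equation} \label{eq failure}
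e^{r\Lambda}\,2^{-2N},
\end{equation}
fewer than $\delta N/2$ boards err on each of them.

Next we bound the number of shares. The expected number of sites on which a party is placed is $\mu=NL^2\nu$, where $60\Lambda L^2/\delta\le\mu=O(\Lambda L^2)$. Call a party \textit{overloaded} if it is placed on more than $2\mu+1$ sites. Given that a party is placed on one specified site, it is overloaded with probability at most $e^{-\mu/3}$, by the Chernoff bound. Since $n\nu\le e^\Lambda$, a given board contains an overloaded party with probability at most
$$ n\nu L^2e^{-\mu/3}\le e^{\Lambda+L^2-20\Lambda L^2/\delta}\le e^{-18/\delta}\le\frac\delta4. $$
By Markov's inequality, with probability at least $1/2$ there are at most $\delta N/2$ such boards. This event can be checked directly, and we repeat the sampling until it occurs. Doing so at most doubles the probability (\ref{eq failure}), which remains below $e^{-r\Lambda}=(r/(en))^r$.

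Finally, replace the graph of every board containing an overloaded party by the graph with two terminals and no edges. At most $\delta N$ local graphs now err on each set of size $t$ or $r$, so Lemma \ref{lemma criterion} applies. Each party holds at most $6(2\mu+1)=O(\Lambda L^2)$ shares, as claimed.
\end{proof}

Setting $t=r-1$ gives exact thresholds.

\begin{corollary} \label{cor exact}
For every fixed $\zeta>0$ and all $1\le r\le n$, there is a ternary $r$-out-of-$n$ scheme with $O(r^{8/3+\zeta}\ln(en/r))$ shares per party. For majority, the total number of shares is $O(n^{11/3+\zeta})$.
\end{corollary}

Combining Theorem \ref{th deterministic} with Proposition \ref{prop lower} gives the answer to the problem in \cite{sec}.

\begin{corollary} \label{cor dichotomy}
For thresholds $1\le t(n)<r(n)\le n-1$, the following are equivalent:
\begin{enumerate}
\item
There are integer schemes with these thresholds, in the sense of Proposition \ref{prop lower}, with $O(1)$ shares per party.
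\item
There are ternary (thus everywhere-short) schemes with these thresholds and $O(1)$ shares per party.
\item
$r(n)-t(n)=\Omega(n)$.
\end{enumerate}
\end{corollary}

\section{Further Considerations} \label{sec further}

\subsection{Privacy with Short Shares} \label{subsec short}

Perfect privacy in Subsection \ref{subsec ternary} uses uniform masks. If the shares are to be short integers, the dealer may instead draw a sharing of $s\in\Z$ from the distribution $\mathcal{P}_s$ on $\{y \mid (s,y)\in\C\}$ that is proportional to $\exp(-\pi\|y\|_2^2/\sigma^2)$. The kernel is generated by vectors of norm at most $\sqrt N$, where $N$ is now the total number of shares, so the sampler in \cite{gpv} applies once $\sigma\ge\sqrt N\cdot\omega(\sqrt{\log N})$. Since privacy is certified by ternary vectors, the leakage is small.

\begin{proposition}
If $E$ is a hidden set of a ternary $(1,N)$ scheme, then the distributions of the shares in $E$ under $\mathcal{P}_s$ and $\mathcal{P}_0$ have statistical distance at most $|s|\sqrt{\pi N/2}/\sigma$.
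\end{proposition}
\begin{proof}
Let $\kappa$ be a ternary sharing of $1$ vanishing on $E$. Let $\mathcal{Q}$ be the distribution on $\C_0$ of $y-s\kappa$, for $y$ drawn from $\mathcal{P}_s$. The subtraction does not change the coordinates in $E$. Let $Z_s=\sum_{x\in\C_0}\exp(-\pi\|x+s\kappa\|_2^2/\sigma^2)$. By Poisson summation, $Z_s\le Z_0$. Since $\mathcal{P}_0$ has mean zero, the relative entropy satisfies
$$ D(\mathcal{P}_0\,\|\,\mathcal{Q})=\frac{\pi s^2\|\kappa\|_2^2}{\sigma^2}+\ln\frac{Z_s}{Z_0}\le\frac{\pi s^2N}{\sigma^2}. $$
Pinsker's inequality completes the proof.
\end{proof}

We do not study the computational leakage experiment of \cite{sec}, in which the adversary also sees noisy functions of the remaining shares.

\subsection{Binary Coefficients and the Optimal Number of Shares} \label{subsec binary}

Reconstruction coefficients in $\{0,1\}$, as considered in \cite{boneh, ball}, are obtained by handing out the negative of each share as well. This doubles the number of shares, so Theorems \ref{th deterministic} and \ref{th main} also hold for binary reconstruction.

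For sublinear gaps, we have not determined the optimal number of shares. For exact majority, the optimum per party lies between $\log_2n-1$ and $n^{8/3+o(1)}$. Proposition \ref{prop lower} makes no use of the size of the coefficients, and we do not know whether ternary coefficients force a polynomial lower bound.

\begin{thebibliography}{99}

\bibitem{ael}
N.~Alon, J.~Edmonds, and M.~Luby.
\newblock Linear time erasure codes with nearly optimal recovery.
\newblock In {\em Proc.\ FOCS}, 1995.

\bibitem{applebaum}
B.~Applebaum, O.~Nir, and B.~Pinkas.
\newblock How to recover a secret with $O(n)$ additions.
\newblock In {\em Proc.\ CRYPTO}, 2023.

\bibitem{sec}
M.~Arzaki, M.~F. Esgin, A.~Sakzad, and R.~Steinfeld.
\newblock SEC: One-share everywhere-short secret sharing from lossless expanders.
\newblock arXiv:2611.16244, 2026.

\bibitem{ball}
M.~Ball, A.~\c{C}akan, and T.~Malkin.
\newblock Linear threshold secret-sharing with binary reconstruction.
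\newblock In {\em Proc.\ Information-Theoretic Cryptography}, 2021.

\bibitem{benaloh}
J.~Benaloh and J.~Leichter.
\newblock Generalized secret sharing and monotone functions.
\newblock In {\em Proc.\ CRYPTO}, 1988.

\bibitem{bogdanov}
A.~Bogdanov, S.~Guo, and I.~Komargodski.
\newblock Threshold secret sharing requires a linear size alphabet.
\newblock In {\em Proc.\ TCC}, 2016.

\bibitem{boneh}
D.~Boneh, R.~Gennaro, S.~Goldfeder, A.~Jain, S.~Kim, P.~M.~R. Rasmussen, and A.~Sahai.
\newblock Threshold cryptosystems from threshold fully homomorphic encryption.
\newblock In {\em Proc.\ CRYPTO}, 2018.

\bibitem{boppana}
R.~B. Boppana.
\newblock Amplification of probabilistic Boolean formulas.
\newblock In {\em Proc.\ FOCS}, 1985.

\bibitem{bracha}
G.~Bracha.
\newblock An $O(\log n)$ expected rounds randomized Byzantine generals protocol.
\newblock {\em J.\ ACM}, 34(4):910--920, 1987.

\bibitem{brun}
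T.~Brun, I.~Devetak, and M.-H. Hsieh.
\newblock Correcting quantum errors with entanglement.
\newblock {\em Science}, 314:436--439, 2006.

\bibitem{cascudo}
I.~Cascudo, R.~Cramer, and C.~Xing.
\newblock Bounds on the threshold gap in secret sharing and its applications.
\newblock {\em IEEE Trans.\ Info.\ Theory}, 59(9):5600--5612, 2013.

\bibitem{treesss}
J.~H. Cheon, W.~Cho, and J.~Kim.
\newblock Improved universal thresholdizer from iterative Shamir secret sharing.
\newblock Cryptology ePrint Archive, Paper 2023/545.

\bibitem{cramer-fehr}
R.~Cramer and S.~Fehr.
\newblock Optimal black-box secret sharing over arbitrary abelian groups.
\newblock In {\em Proc.\ CRYPTO}, 2002.

\bibitem{cramer-xing}
R.~Cramer and C.~Xing.
\newblock Blackbox secret sharing revisited: A coding-theoretic approach with application to expansionless near-threshold schemes.
\newblock In {\em Proc.\ EUROCRYPT}, 2020.

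\bibitem{dubiner}
M.~Dubiner and U.~Zwick.
\newblock Amplification and percolation.
\newblock In {\em Proc.\ FOCS}, 1992.

\bibitem{franklin}
M.~Franklin and M.~Yung.
\newblock Communication complexity of secure computation.
\newblock In {\em Proc.\ STOC}, 1992.

\bibitem{gabber}
O.~Gabber and Z.~Galil.
\newblock Explicit constructions of linear-sized superconcentrators.
\newblock {\em J.\ Comput.\ System Sci.}, 22(3):407--420, 1981.

\bibitem{gpv}
C.~Gentry, C.~Peikert, and V.~Vaikuntanathan.
\newblock Trapdoors for hard lattices and new cryptographic constructions.
\newblock In {\em Proc.\ STOC}, 2008.

\bibitem{hoory}
S.~Hoory, N.~Linial, and A.~Wigderson.
\newblock Expander graphs and their applications.
\newblock {\em Bull.\ Amer.\ Math.\ Soc.}, 43(4):439--561, 2006.

\bibitem{karchmer}
M.~Karchmer and A.~Wigderson.
\newblock On span programs.
\newblock In {\em Proc.\ Structure in Complexity Theory}, 1993.

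\bibitem{kesten}
H.~Kesten.
\newblock Scaling relations for 2D-percolation.
\newblock {\em Comm.\ Math.\ Phys.}, 109:109--156, 1987.

\bibitem{moore}
E.~F. Moore and C.~E. Shannon.
\newblock Reliable circuits using less reliable relays.
\newblock {\em J.\ Franklin Inst.}, 262:191--208 and 281--297, 1956.

\bibitem{nolin}
P.~Nolin.
\newblock Near-critical percolation in two dimensions.
\newblock {\em Electron.\ J.\ Probab.}, 13:1562--1623, 2008.

\bibitem{shamir}
A.~Shamir.
\newblock How to share a secret.
\newblock {\em Comm.\ ACM}, 22(11):612--613, 1979.

\bibitem{smirnov}
S.~Smirnov and W.~Werner.
\newblock Critical exponents for two-dimensional percolation.
\newblock {\em Math.\ Res.\ Lett.}, 8:729--744, 2001.

\bibitem{spielman}
D.~A. Spielman.
\newblock Linear-time encodable and decodable error-correcting codes.
\newblock {\em IEEE Trans.\ Info.\ Theory}, 42(6):1723--1731, 1996.

\bibitem{valiant}
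L.~G. Valiant.
\newblock Short monotone formulae for the majority function.
\newblock {\em J.\ Algorithms}, 5(3):363--366, 1984.

\bibitem{wills}
A.~Wills, T.-C. Lin, R.~Y. Zhang, and M.-H. Hsieh.
\newblock Linear-time encodable and decodable quantum error-correcting codes.
\newblock Preprint, 2026.

\end{thebibliography}

\appendix

\section{A Lemma on Locally Sparse Bipartite Graphs} \label{app sparse}

This appendix proves the standard fact on random graphs that is used in Lemma \ref{lemma peeling} and Proposition \ref{prop bootstrap}.

\begin{lemma} \label{lemma sparse}
For every positive integer $D$, there exists $\eta=\eta(D)\in(0,1)$ with the following property. Let $d_1,d_2\le D$ and $M_1,M_2$ be positive integers with $M_1d_1=M_2d_2=X$. Then there is a bipartite multigraph, with $M_1$ vertices of degree $d_1$ on one side and $M_2$ vertices of degree $d_2$ on the other, in which every set of $s$ vertices, $1\le s\le\eta X$, spans fewer than $6s/5$ edges.
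\end{lemma}
\begin{proof}
Let $\eta=(18\cdot 2^DD^{6/5})^{-5}$, and match the $X$ half-edges of one side with those of the other uniformly at random. Fix a set of $s\le\eta X$ vertices. It has at most $Ds\le X$ half-edges on each side. Any $j$ given half-edges on the first side are all matched into the set with probability at most $(Ds/X)^j$. Thus the set spans at least $6s/5$ edges with probability at most $2^{Ds}(Ds/X)^{6s/5}$.

There are at most $2X$ vertices, hence at most $(6X/s)^s$ sets of size $s$. The probability that some set violates the claim is therefore at most
$$ \sum_{1\le s\le\eta X}\left(6\cdot 2^DD^{6/5}(s/X)^{1/5}\right)^s\le\sum_{s\ge 1}3^{-s}<1, $$
so a suitable matching exists.
\end{proof}

\section{Known Results on Expanders and Percolation} \label{app known}

Here we state the two external results on which the constructions rely.

The first concerns the Margulis--Gabber--Galil graphs \cite{gabber}, in the form given in \cite[Sec. 8]{hoory}. For every positive integer $m$, there is an explicit $8$-regular multigraph on $m^2$ vertices whose adjacency matrix has norm at most $5\sqrt2$ on the vectors with zero sum. Taking powers gives the form that we use.

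\begin{lemma} \label{lemma expander}
Let $j\ge 1$, $D=8^j$ and $\theta=(5\sqrt2/8)^j$. On every set $V$ whose size is a square, there is an explicit $D$-regular multigraph whose normalized adjacency matrix $A$ satisfies the following. If $\phi:V\to[0,1]$ has mean $p$ and $\varepsilon>0$, then $|(A\phi)(x)-p|\ge\varepsilon$ for at most a fraction $\theta^2p/\varepsilon^2$ of the vertices $x$.
\end{lemma}
\begin{proof}
Take the $j$th power of the graph above. The mean of $(A\phi-p)^2$ is at most $\theta^2$ times that of $(\phi-p)^2$, and the latter is at most $p$. Now apply Markov's inequality.
\end{proof}

The second result is the width of the critical window for site percolation on the triangular lattice. Let $\chi_L(p)$ be the probability that the open sites cross an $L\times L$ board, when sites are open independently with probability $p$. This function is non-decreasing in $p$. Since exactly one player wins a game of Hex, we have $\chi_L(p)+\chi_L(1-p)=1$. For $p<1/2$, let $L(p)$ be the least $L$ such that $\chi_L(p)\le 1/4$. The next theorem follows from \cite{kesten, smirnov}, and both items are proven in \cite[Sec. 7]{nolin}.

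\begin{theorem}[\textbf{\cite{kesten, smirnov, nolin}}]
With the notation above:
\begin{enumerate}
\item
$L(p)=(1/2-p)^{-4/3+o(1)}$, as $p$ increases to $1/2$.
\item
There are constants $C_1,C_2>0$ such that $\chi_L(p)\le C_1e^{-C_2L/L(p)}$, for all $p<1/2$ and all $L$.
\end{enumerate}
\end{theorem}

Together with the monotonicity and the symmetry of $\chi_L$, this gives the estimate used in Theorem \ref{th main}.

\begin{corollary} \label{cor percolation}
For all $\zeta>0$ and $\varepsilon_0>0$, there is a constant $C_3$ such that the following holds for all $\varepsilon\in(0,1/2)$ and $L\ge C_3\,\varepsilon^{-4/3-\zeta/2}$. If $p\le 1/2-\varepsilon$, then $\chi_L(p)\le\varepsilon_0$, and if $p\ge 1/2+\varepsilon$, then $\chi_L(p)\ge 1-\varepsilon_0$.
\end{corollary}

\end{document}
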